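\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dlr}{d_{\mathrm{LR}}}
\newcommand{\avd}{\overline{d}}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Tight Bounds on\\
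List-Decodable and List-Recoverable Zero-Rate Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the size of list-recoverable codes in the \emph{zero-rate regime}.
A code $\cC\subseteq[q]^n$ is $(p,\ell,L)$-list-recoverable if, however one
picks $\ell$ symbols at each coordinate, fewer than $L$ codewords use a picked
symbol in at least $(1-p)n$ coordinates. Let $p_*=p_*(q,\ell,L)$ be the radius
beyond which such codes cannot have positive rate. Resch, Yuan and Zhang
(ITCS~2025) proved that for $q\ge3$ the largest
$(p_*+\eps,\ell,L)$-list-recoverable code has size
$\Theta_{q,\ell,L}(1/\eps)$. This extended a theorem of Alon, Bukh and
Polyanskiy (IEEE Trans.\ Inf.\ Theory~2019) for $q=2$ and even $L$.

We give one short, self-contained proof of both theorems. It uses no linear
programming, minimax theorem, Schur convexity or Ramsey theory, and it yields
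the explicit upper bound $\exp(q^{O(L)})/\eps$.

The main ideas are (a) to equalize the distances from $L$ codewords to their
plurality center by changing how ties are broken, and (b) to replace the
passage to a Ramsey subcode by one exponential reweighting of the codewords.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A code $\cC\subseteq[q]^n$ corrects a fraction $p$ of worst-case errors when no
Hamming ball of radius $pn$ holds two codewords. \emph{List-decoding}
\cite{Eli57,Woz58} asks for less: $\cC$ is $(p,L)$-list-decodable when no such
ball holds $L$ codewords. In \emph{list-recovery} the center of the ball names
$\ell$ symbols at each coordinate, and a codeword is charged for the
coordinates at which it uses none of them. The code is
$(p,\ell,L)$-list-recoverable when no $L$ codewords are all charged at most
$pn$ by one center. Taking $\ell=1$ gives back list-decoding.

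\paragraph{The zero-rate threshold.}
For fixed $q,\ell,L$ there is a radius $p_*=p_*(q,\ell,L)$ below which codes
can be exponentially large in $n$, and above which their size is bounded
independently of $n$. For unique decoding of binary codes this is Plotkin's
point $1/4$ \cite{Plo60}. Blinovsky \cite{Bli86} found the threshold for binary
list-decoding, and Resch, Yuan and Zhang \cite{RYZ23} established its value in
general.

\paragraph{Codes above the threshold.}
How large can a code of radius $p_*+\eps$ be? For $q=2$, Alon, Bukh and
Polyanskiy \cite{ABP19} showed that the answer is $\Theta_L(1/\eps)$ for even
$L$, but $\Theta(\eps^{-3/2})$ for $L=3$. Resch, Yuan and Zhang \cite{RYZ25}
then proved that for $q\ge3$ the answer is $\Theta_{q,\ell,L}(1/\eps)$,
whatever the parity of $L$. Theirs is the only earlier proof of this theorem
that we know of. The purpose of this paper is to give a simpler one.

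\subsection{Our results.}

Call the integers $(q,\ell,L)$ \emph{admissible} if
\[
  1\le \ell<\min\{q,L\},\qquad\text{and}\qquad q\ge3\ \text{ or }\ L\text{ is even}.
\]
The first condition only removes the degenerate cases in which any $L$ words
are at distance $0$ from some center. We prove the following two theorems of
\cite{RYZ25}, together with their binary versions from \cite{ABP19}.

\begin{theorem}[Informal Version of Theorem~\ref{thm:main}]\label{thm:informal-ub}
For admissible $(q,\ell,L)$ and $0<\eps\le1-p_*$, every
$(p_*+\eps,\ell,L)$-list-recoverable code over $[q]$ has
$O_{q,\ell,L}(1/\eps)$ codewords.
\end{theorem}

\begin{theorem}[Informal Version of Theorem~\ref{thm:construction}]\label{thm:informal-lb}
For admissible $(q,\ell,L)$ and $0<\eps\le1-p_*$, some
$(p_*+\eps,\ell,L)$-list-recoverable code over $[q]$ has
$\Omega_{q,\ell,L}(1/\eps)$ codewords.
\end{theorem}

In the earlier proofs the constant in Theorem~\ref{thm:informal-ub} involves a
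hypergraph Ramsey number and is left implicit. Here it is $\exp(q^{O(L)})$.
The one result we quote without proof is the Efron--Stein inequality.

\subsection{Technical Overview}

\paragraph{The averaging argument.}
We keep the outline of \cite{ABP19}, which \cite{RYZ25} also follows. For $L$
independent random codewords, the \emph{mean} distance to the best center is
at most $p_*n$ in expectation. List-recoverability, however, concerns the
\emph{largest} distance. Call an $L$-tuple random-like if all $q^L$ possible
columns occur in it about equally often. The outline is to show that the two
quantities nearly agree on random-like tuples, and that all but an
$O(1/|\cC|)$ fraction of tuples are random-like. Averaging then gives
$\eps=O(1/|\cC|)$. The simplification lies in how the three main ingredients
are proved.

\paragraph{Breaking ties.}
To compare the two quantities, \cite{ABP19,RYZ25} relax the center to a
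fractional one and round it through a linear program. They pass to weighted
means by the minimax theorem, reduce to finitely many weights, and prove that
the uniform weight is the unique optimum. We build the center directly. Start
with the $\ell$ most popular symbols of each column. Reversing a tie in two
suitable columns moves two units of distance from one codeword to another and
affects no other codeword. A random-like tuple has enough ties to even out the
distances in this way. Tied columns also appear in the uniqueness proofs of
\cite{ABP19,RYZ25}, where they serve to make an inequality strict.

\paragraph{A sum of squares.}
The expected mean distance is a sum of terms $f(P)$, where $P$ is the
distribution of one coordinate. The proof in \cite{RYZ25} imports two theorems
about $f$ from \cite{RYZ23}, on Schur concavity and on concavity along a line.
(For Schur convexity of multinomial expectations in general, see
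\cite{Rin73}.) We replace both by an identity that writes $p_*-f(P)$ as a
nonnegative combination of squares.

\paragraph{Exponential tilting.}
Random-like tuples are abundant because only boundedly many codewords can
share a bias. This is the step at which \cite{ABP19,RYZ25} invoke Ramsey's
theorem. Among codewords with a common bias, each of the $L$ distances to the
plurality center has expectation well below $p_*n$, so it is enough to make
these distances concentrate. We do so by sampling from an exponentially tilted
distribution. The principle that a little entropy can be traded for small
covariance is known from correlation rounding \cite{Mon08,RT12}, and Eldan
\cite{Eld20} realized it with exponential tilts. We need only a single tilt
with no heavy atom, which we get by maximizing a free energy of the kind
familiar from mean-field theory.

\paragraph{Code construction.}
The lower bound uses the code of \cite{ABP19,RYZ25}, whose columns are all the
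balanced words. We compute its radius by a coupling, with no multinomial
expansions.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:upper} proves
Theorem~\ref{thm:informal-ub} for all $\ell$ at once, and
Section~\ref{sec:construction} proves Theorem~\ref{thm:informal-lb}.
Section~\ref{sec:conclusion} has some closing remarks, and
Appendix~\ref{app:aux} states the Efron--Stein inequality.

\section{Preliminaries}\label{sec:prelims}

An admissible triple $(q,\ell,L)$ is fixed throughout. We write
$[k]=\{1,\dots,k\}$, with $[0]=\emptyset$, and $\|\cdot\|$ for the Euclidean
norm. Table~\ref{tab:notation} collects the recurring symbols.

\begin{table}[htbp]
\centering
\begin{tabular}{c|l}
$\vc_i(j)$ & the $j$-th symbol of the $i$-th word of a tuple\\
$U$ & the uniform distribution on $[q]$, viewed as a vector in $\R^q$\\
$A(\vu)$, $\pl(\vu)$ & the $\ell$ most popular symbols of $\vu$, and their total count\\
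$d_i$, $\avd$ & the distances to the plurality center, and their mean\\
$f(P)$ & the expected contribution to $\avd$ of a column with i.i.d.\ entries from $P$
\end{tabular}
\caption{Notation.}\label{tab:notation}
\end{table}

\subsection{List-Recovery}

A \emph{center} is a tuple $\vY=(Y_1,\dots,Y_n)$ of $\ell$-subsets of $[q]$.
Its distance from $\vc\in[q]^n$ is
$\dlr(\vc,\vY)=|\{j\in[n]:\vc(j)\notin Y_j\}|$.

\begin{definition}[List-recoverability]
A code $\cC\subseteq[q]^n$ is \emph{$(p,\ell,L)$-list-recoverable} if
$\max_{i\in[L]}\dlr(\vc_i,\vY)>pn$ for all distinct $\vc_1,\dots,\vc_L\in\cC$
and all centers $\vY$.
\end{definition}

This property survives passing to a subcode or decreasing $p$. For
$\vu\in[q]^L$ let
\[
  \pl(\vu)=\max_{A\subseteq[q],\,|A|=\ell}|\{i\in[L]:u_i\in A\}|,
\]
and call a set $A$ attaining the maximum \emph{optimal} for $\vu$. For a
distribution $P$ on $[q]$ let
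\[
  f(P)=1-\frac1L\,\E_{\vu\sim P^{\otimes L}}[\pl(\vu)].
\]
The threshold computed in \cite{RYZ23} is $p_*=f(U)$. We take this formula as
the definition of $p_*$.

\subsection{The Plurality Center}

Let $A(\vu)$ be the lexicographically first optimal set for $\vu$. Thus
$A(\vu)=[\ell]$ whenever $[\ell]$ is optimal, and $A(\vu)$ is unchanged when
the entries of $\vu$ are permuted.

\begin{definition}[Plurality center]
The \emph{columns} of a tuple $(\vc_1,\dots,\vc_L)$ of words in $[q]^n$ are
$\vu^{(j)}=(\vc_1(j),\dots,\vc_L(j))$ for $j\in[n]$. Its \emph{plurality
center} is $(A(\vu^{(1)}),\dots,A(\vu^{(n)}))$. We write $d_i$ for the
distance from $\vc_i$ to this center, and
\begin{equation}\label{eq:avd}
  \avd=\frac1L\sum_{i=1}^L d_i=\sum_{j=1}^n\Bigl(1-\frac{\pl(\vu^{(j)})}{L}\Bigr).
\end{equation}
\end{definition}

By the definition of $\pl$, no center has mean distance less than $\avd$.
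Suppose that $\vc_1,\dots,\vc_L$ are drawn independently from one distribution
on $[q]^n$, with coordinate marginals $P_1,\dots,P_n$. The plurality center
does not depend on the order of the words, so
\begin{equation}\label{eq:mean}
  \E[d_1]=\dots=\E[d_L]=\E[\avd]=\sum_{j=1}^n f(P_j).
\end{equation}

\subsection{Types of Vector Tuples}

For $\vu\in[q]^L$, let $\type_\vu(\vc_1,\dots,\vc_L)$ be the fraction of
columns that equal $\vu$. From now on put
\[
  \delta=\frac{1}{4Lq^{2L}}.
\]

\begin{definition}[Random-like tuple]
A tuple $(\vc_1,\dots,\vc_L)$ is \emph{random-like} if
$\type_\vu(\vc_1,\dots,\vc_L)\ge q^{-L}-2\delta$ for every $\vu\in[q]^L$.
\end{definition}

Every possible column occurs in a random-like tuple, so its words are distinct.

\section{Zero-Rate List-Decoding and List-Recovery}\label{sec:upper}

\subsection{Balancing the Plurality Center}

Admissibility is needed only to produce a column with a tie.

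\begin{lemma}[A tied column]\label{lem:tie}
There is a word $\vw\in[q]^{L-2}$, containing $\ell$ and $\ell+1$ equally
often, such that both $[\ell]$ and $[\ell-1]\cup\{\ell+1\}$ are optimal for
$(\ell,\ell+1,\vw)$.
\end{lemma}

\begin{proof}
If $\ell\ge2$, take any $\vw$ whose set of symbols is exactly $[\ell-1]$. This
is possible since $L-2\ge\ell-1$. The column then has $\ell+1$ distinct
symbols, so every $\ell$-set misses an entry, and the two given sets miss just
one each. If $\ell=1$, let $\vw$ consist of $\lfloor L/2\rfloor-1$ ones, as
many twos, and a single three when $L$ is odd (in which case $q\ge3$).
\end{proof}

\begin{lemma}[Balancing]\label{lem:balance}
If $(\vc_1,\dots,\vc_L)$ is random-like, then some center $\vY$ satisfies
$\dlr(\vc_i,\vY)\le\avd+2$ for all $i\in[L]$.
\end{lemma}

\begin{proof}
Let $N$ be the number of occurrences of the rarest column, and let $R=n-q^LN$.
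Then $N\ge n/(2q^L)$ and $R\le2\delta q^Ln=n/(2Lq^L)$, so $LR\le N$. Set aside
$N$ occurrences of each of the $q^L$ columns. By symmetry they contribute
equally to $d_1,\dots,d_L$. Only $R$ coordinates remain, so $d_i\le\avd+R$ for
every $i$.

For $i\ne k$ we define a \emph{transfer from $i$ to $k$}. Take $\vw$ from
Lemma~\ref{lem:tie}, and obtain $\vw'$ from it by exchanging the symbols $\ell$
and $\ell+1$. Choose two coordinates whose columns have $\ell+1$ in position
$i$ and $\ell$ in position $k$, and whose other positions spell $\vw$ and
$\vw'$ respectively. Both columns are rearrangements of $(\ell,\ell+1,\vw)$, so
the plurality center uses $[\ell]$ at both. Change these two sets to
$[\ell-1]\cup\{\ell+1\}$. The distance to $\vc_i$ falls by $2$ and the distance
to $\vc_k$ rises by $2$. Any other word either has $\ell$ at one of the two
coordinates and $\ell+1$ at the other, or has neither symbol at either. Its
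distance is therefore unchanged.

Start from the plurality center. As long as some distance exceeds $\avd+2$,
transfer from that index to one whose distance is below $\avd$. Such an index
exists because the mean stays equal to $\avd$. An index that has received a
transfer remains below $\avd+2$ and never gives afterwards. An index that has
just given is still above $\avd$, so no index gives more than $R/2$ times.
Hence the process ends after at most $LR/2$ transfers. These need at most
$LR\le N$ coordinates in total, so each can be made on coordinates not used
before.
\end{proof}

\subsection{Properties of \texorpdfstring{$f(P)$}{f(P)}}

For distinct $a,b\in[q]$ and any $\vW\in[q]^{L-2}$ we have
\begin{equation}\label{eq:convex}
  \Delta_{ab}(\vW):=\pl(a,a,\vW)+\pl(b,b,\vW)-2\pl(a,b,\vW)\ \ge\ 0,
\end{equation}
as one sees by applying an optimal set for $(a,b,\vW)$ to the other two words.
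(In \cite{RYZ25} this inequality is used to analyze the construction.) Define
\begin{equation}\label{eq:beta}
  \beta=\frac1{2L}\,\E_{\vW\sim U^{\otimes(L-2)}}[\Delta_{ab}(\vW)],
\end{equation}
which by symmetry does not depend on $a$ and $b$. The two optimal sets in
Lemma~\ref{lem:tie} show that $\pl(\ell,\ell,\vw)$ and
$\pl(\ell+1,\ell+1,\vw)$ both exceed $\pl(\ell,\ell+1,\vw)$. Thus
$\Delta_{\ell,\ell+1}(\vw)\ge2$, and so $\beta\ge q^{2-L}/L>0$.

\begin{lemma}[Bias lowers $f$]\label{lem:f}
Every distribution $P$ on $[q]$ satisfies $f(P)\le p_*-\beta\|P-U\|^2$.
\end{lemma}

\begin{proof}
Consider the symmetric multilinear form on $\R^q$ given by
\[
  F(Q_1,\dots,Q_L)=\sum_{\vu\in[q]^L}\pl(\vu)\,Q_1(u_1)\cdots Q_L(u_L),
\]
and write $Q^k$ for $k$ repetitions of an argument $Q$. Let
$\vz_{ab}=\ve_a-\ve_b$, where $\ve_1,\dots,\ve_q$ is the standard basis. Then
$P-U=\frac1q\sum_{a<b}(P(a)-P(b))\,\vz_{ab}$. Changing $U$ to $P$ one argument
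at a time gives
\[
  L\bigl(p_*-f(P)\bigr)=F(P^L)-F(U^L)
  =\frac1q\sum_{a<b}\bigl(P(a)-P(b)\bigr)\sum_{k=0}^{L-1}F(\vz_{ab},P^k,U^{L-1-k}).
\]
Let $P_{ab}=P-\frac12(P(a)-P(b))\,\vz_{ab}$ be the distribution obtained from
$P$ by averaging the masses of $a$ and $b$. Exchanging the symbols $a$ and $b$
preserves $\pl$, $P_{ab}$ and $U$, and negates $\vz_{ab}$. Hence
$F(\vz_{ab},P_{ab}^k,U^{L-1-k})=0$. Changing $P_{ab}$ to $P$ one argument at a
time, we arrive at the identity
\[
  L\bigl(p_*-f(P)\bigr)=\frac1{2q}\sum_{a<b}\bigl(P(a)-P(b)\bigr)^2
  \sum_{0\le s<k<L}F(\vz_{ab},\vz_{ab},P^s,P_{ab}^{k-1-s},U^{L-1-k}).
\]
Each term of the inner sum is the expectation of $\Delta_{ab}$ under a product
distribution, so it is nonnegative by \eqref{eq:convex}. The term with
$(s,k)=(0,1)$ equals $2L\beta$. The lemma follows because
$\sum_{a<b}(P(a)-P(b))^2=q\|P-U\|^2$.
\end{proof}

A point mass $P$ has $f(P)=0$ and $\|P-U\|^2\ge1/2$. In particular
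$p_*\ge\beta/2>0$.

\subsection{Abundance of Random-Like \texorpdfstring{$L$}{L}-tuples}

The next lemma is our substitute for Ramsey's theorem.

\begin{lemma}[Tilting]\label{lem:tilt}
Let $V$ be a finite nonempty set of unit vectors in a Euclidean space, and let
$\lambda>0$. There is a distribution $\nu$ on $V$ such that
$\nu(v)\le e^{2\lambda}/|V|$ for all $v\in V$, and
$\Var_{v\sim\nu}\langle v,g\rangle\le\|g\|^2/\lambda$ for all vectors $g$.
\end{lemma}

\begin{proof}
The smooth function
\[
  \Phi(y)=\ln\sum_{v\in V}e^{\lambda\langle v,y\rangle}-\frac\lambda2\|y\|^2
\]
tends to $-\infty$ as $\|y\|\to\infty$, so it has a maximizer $y$. Let $\nu(v)$
be proportional to $e^{\lambda\langle v,y\rangle}$. The gradient of $\Phi$ at
$y$ is $\lambda(\E_\nu[v]-y)=0$, so $\|y\|\le1$. All the weights
$e^{\lambda\langle v,y\rangle}$ thus lie in $[e^{-\lambda},e^\lambda]$, which
gives the first claim. The second derivative of $t\mapsto\Phi(y+tg)$ at $t=0$
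is $\lambda^2\Var_\nu\langle v,g\rangle-\lambda\|g\|^2$. It is at most $0$,
which gives the second.
\end{proof}

We apply it with the constants
\[
  \gamma=\beta\delta^2,\qquad \lambda=\frac{2qL^2}{\gamma^2},\qquad K=L^2e^{2\lambda}.
\]

\begin{lemma}[Few codewords share a bias]\label{lem:bias}
Let $\cC\subseteq[q]^n$ be $(p_*,\ell,L)$-list-recoverable. For every
$T\subseteq[n]$ and $x\in[q]$, at most $K$ codewords $\vc\in\cC$ satisfy
\[
  |\{j\in T:\vc(j)=x\}|<|T|/q-\delta n.
\]
\end{lemma}

\begin{proof}
Let $\cS$ be the set of these codewords, and assume it is nonempty. Identify a
word $\vc$ with the unit vector $\phi(\vc)\in\R^{[n]\times[q]}$ that has entry
$1/\sqrt n$ at each position $(j,\vc(j))$ and $0$ elsewhere. Draw
$\vc_1,\dots,\vc_L$ independently from the distribution $\nu$ on $\cS$ given by
Lemma~\ref{lem:tilt}, and let $P_1,\dots,P_n$ be the marginals of $\nu$.

By the definition of $\cS$,
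\[
  \delta n\le\sum_{j\in T}\bigl(1/q-P_j(x)\bigr)\le\sum_{j=1}^n\|P_j-U\|.
\]
Cauchy--Schwarz gives $\sum_j\|P_j-U\|^2\ge\delta^2n$. Hence
$\E[d_i/n]\le p_*-\gamma$ for every $i$, by \eqref{eq:mean} and
Lemma~\ref{lem:f}.

Now fix $i,k\in[L]$ and all the sampled words except $\vc_k$. The contribution
of coordinate $j$ to $d_i$ then depends only on $\vc_k(j)$. So for some
$h\in\{0,1\}^{[n]\times[q]}$,
\[
  \frac{d_i}{n}=\frac1n\sum_{j=1}^n h(j,\vc_k(j))
  =\bigl\langle\phi(\vc_k),h/\sqrt n\bigr\rangle .
\]
Since $\|h/\sqrt n\|^2\le q$, the variance of $d_i/n$ over $\vc_k$ is at most
$q/\lambda$. The Efron--Stein inequality (Proposition~\ref{prop:ES}) yields
$\Var(d_i/n)\le Lq/\lambda$.

By list-recoverability, every outcome has either $d_i>p_*n$ for some $i$ or a
repeated codeword. Chebyshev's inequality and a union bound give
\[
  1\le L\cdot\frac{Lq}{\lambda\gamma^2}+\binom L2\frac{e^{2\lambda}}{|\cS|}
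  \le\frac12+\frac{K}{2|\cS|},
\]
that is, $|\cS|\le K$.
\end{proof}

As in \cite{ABP19}, we now reveal the words of a tuple one at a time.

\begin{lemma}[Most tuples are random-like]\label{lem:abundance}
Let $\cC\subseteq[q]^n$ be nonempty and $(p_*,\ell,L)$-list-recoverable. A
uniformly random tuple in $\cC^L$ fails to be random-like with probability at
most $2q^LK/|\cC|$.
\end{lemma}

\begin{proof}
For $0\le k\le L$ and $\vu\in[q]^k$ let
$T_\vu=\{j:(\vc_1(j),\dots,\vc_k(j))=\vu\}$, which is $[n]$ when $k=0$. For
$k<L$ the set $T_\vu$ is independent of $\vc_{k+1}$. So by
Lemma~\ref{lem:bias}, for each $x\in[q]$ the inequality
\[
  |T_{(\vu,x)}|\ge|T_\vu|/q-\delta n
\]
fails with probability at most $K/|\cC|$. There are
$q+q^2+\dots+q^L\le2q^L$ such inequalities. If they all hold, then
$|T_\vu|/n\ge q^{-L}-\delta(1+q^{-1}+q^{-2}+\cdots)\ge q^{-L}-2\delta$ for
every $\vu\in[q]^L$.
\end{proof}

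\subsection{Putting Everything Together}

It remains to absorb the additive $2$ in Lemma~\ref{lem:balance}. We use the
device of \cite{ABP19} and restrict to codewords with a common prefix. Put
\[
  r=\lceil3/p_*\rceil,\qquad B=2q^{L+r}K.
\]
Each of $L$, $1/\delta$, $1/\beta$, $\lambda$ and $r$ is at most $q^{O(L)}$, so
$B\le\exp(q^{O(L)})$.

\begin{theorem}\label{thm:main}
Let $(q,\ell,L)$ be admissible and let $0\le\eps\le1-p_*$. Every
$(p_*+\eps,\ell,L)$-list-recoverable code $\cC\subseteq[q]^n$ satisfies
\[
  |\cC|\le\frac{B}{\eps+1/n}.
\]
In particular, $|\cC|\le B/\eps$ when $\eps>0$.
\end{theorem}

\begin{proof}
We may assume $|\cC|>q^r$, since $q^r\le B/2\le B/(\eps+1/n)$. Then $n>r$.
Choose a subcode $\cC'$ of size at least $q^{-r}|\cC|$ whose words agree in the
first $r$ coordinates. Draw a uniformly random tuple from $(\cC')^L$, and let
$\theta$ be the probability that it is not random-like.

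The first $r$ terms of the sum in \eqref{eq:mean} vanish, and the others are at
most $p_*$ by Lemma~\ref{lem:f}. Therefore
\[
  \E[\avd+2]\le(n-r)p_*+2\le p_*n-1.
\]
A random-like tuple consists of distinct codewords, so it has
$\avd+2>(p_*+\eps)n$ by Lemma~\ref{lem:balance} and list-recoverability. Since
$\avd\ge0$ for all tuples and $p_*+\eps\le1$,
\[
  \E[\avd+2]\ge(1-\theta)(p_*+\eps)n\ge(p_*+\eps-\theta)n.
\]
Comparing the two bounds and applying Lemma~\ref{lem:abundance} to $\cC'$, we
obtain
\[
  \eps+\frac1n\le\theta\le\frac{2q^LK}{|\cC'|}\le\frac{B}{|\cC|}.\qedhere
\]
\end{proof}

\section{Code Construction}\label{sec:construction}

Call a word of length $qm$ \emph{balanced} if it contains each symbol of $[q]$
exactly $m$ times. Following \cite{ABP19,RYZ25}, form the matrix that has every
balanced word as a column, once each, and let $\cC_m$ be its set of rows. Any
two rows differ in some column, so $|\cC_m|=qm$. Implied constants in this
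section depend on $q,\ell,L$.

\begin{theorem}[Radius of the balanced code]\label{thm:construction}
Let $(q,\ell,L)$ be admissible. For all large $m$, the code $\cC_m$ is
$(p,\ell,L)$-list-recoverable with
\[
  p=p_*+\frac{c_{q,\ell,L}}{m}-O(m^{-2}),\qquad\text{where}\quad
  c_{q,\ell,L}=\binom L2\frac{(q-1)\beta}{q^2}>0.
\]
\end{theorem}

\begin{proof}
Fix $L$ distinct rows. Every center is at distance at least $\avd$ from one of
them, so it suffices to show that $\avd/n=p_*+c_{q,\ell,L}/m+O(m^{-2})$. By
\eqref{eq:avd}, $\avd/n=1-\E[\pl(\vu)]/L$, where $\vu$ lists the entries in
these rows of a uniformly random balanced word.

Generate that word as follows. Split the $qm$ rows uniformly at random into $m$
blocks of size $q$, and fill the blocks with independent uniform permutations
of $[q]$. The result is balanced, and it is uniform by symmetry. Two given rows
share a block with probability $(q-1)/(qm-1)$. Two different given pairs of
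rows both do so with probability $O(m^{-2})$. So among our $L$ rows, exactly
one pair shares a block with probability $\binom L2\frac{q-1}{qm}+O(m^{-2})$,
and more than one pair does with probability $O(m^{-2})$.

Condition on the blocks. If no pair shares a block, then $\vu$ is uniform on
$[q]^L$, and $\pl(\vu)$ has mean $g_0=L(1-p_*)$. If exactly one pair does, then
$\vu$ is uniform subject to these two entries being different. Call the
resulting mean $g_{\ne}$, and define $g_{=}$ in the same way for two equal
entries. We have $g_0=\frac1q g_{=}+\frac{q-1}{q}g_{\ne}$, and
$g_{=}-g_{\ne}=L\beta$ by \eqref{eq:beta}. Hence $g_{\ne}=g_0-L\beta/q$, and
\[
  \frac{\avd}{n}=p_*+\binom L2\frac{q-1}{qm}\cdot\frac\beta q+O(m^{-2}).\qedhere
\]
\end{proof}

The constant $c_{q,\ell,L}$ equals the one in \cite{RYZ25}, since both are the
coefficient of $1/m$ in $\avd/n$. To deduce Theorem~\ref{thm:informal-lb}, take
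$m=\lfloor c_{q,\ell,L}/(2\eps)\rfloor$ when $\eps$ is below a sufficiently
small constant depending on $q,\ell,L$. For larger $\eps$, a code with one word
suffices.

\section{Conclusion}\label{sec:conclusion}

We close with two remarks on what the proof leaves open.
\begin{itemize}
\item The hypothesis that $q\ge3$ or $L$ is even enters only through
Lemma~\ref{lem:tie}. A binary column of odd length is never tied, so distance
cannot be moved between codewords without raising the mean. The bound itself
fails for $q=2$ and $L=3$ \cite{ABP19}, and our argument does not give the
right order for larger odd $L$.

\item The constant $B$ is far larger than the constant $q\,c_{q,\ell,L}$
attained by the construction. Whether the construction has the optimal leading
coefficient, a question raised in \cite{ABP19,RYZ25}, is not settled here.
\end{itemize}

\appendix
\section{Auxiliary lemma}\label{app:aux}

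\begin{proposition}[Efron--Stein inequality, \cite{ES81}; see {\cite[Theorem~3.1]{BLM13}}]\label{prop:ES}
Let $X_1,\dots,X_L$ be independent random variables with values in a finite
set, and let $Z$ be a real-valued function of them. Then
\[
  \Var(Z)\le\sum_{k=1}^L\E\bigl[\Var\bigl(Z\mid (X_i)_{i\ne k}\bigr)\bigr].
\]
\end{proposition}

\end{document}
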